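\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\del}{\partial}
\newcommand{\schub}{\mathfrak S}
\newcommand{\tschub}{\widetilde{\mathfrak S}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\Ad}{Ad}

\title{Irreducibility and log-concavity for Chern classes of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every homogeneous component of the Chern--Schwartz--MacPherson class of a Schubert cell, in any flag variety $G/P$, is the class of an irreducible rational subvariety. We realize the Schubert coefficients of these classes as degrees of explicit varieties of triangular matrices and show that they satisfy Lorentzian inequalities. In a Grassmannian, they are log-concave in each part of the indexing partition. We also prove log-concavity for the Bruhat chains that compute twisted Schubert polynomials, and we show that unweighted sums of the coefficients need not be log-concave in type $A$.
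\end{abstract}

\section{Introduction}

Liu \cite{Liu} used the operators $T_i=s_i+\del_i$ to define twisted Schubert polynomials $\tschub_w$ and proved that they are monomial positive. Modulo symmetric polynomials, the $\tschub_w$ agree up to signs with the Chern--Schwartz--MacPherson (CSM) classes of Schubert cells. Their Schubert expansions are therefore governed by the integers $c(u;w)$ in
\[\csm(X_w^\circ)=\sum_u c(u;w)[X_u],\]
which are defined for every flag variety $G/P$. Aluffi and Mihalcea \cite{AM09,AM16} conjectured that these integers are nonnegative. This was proved by Huh \cite{Huh} for Grassmannians and by Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS} in general. For Grassmannians, Huh proved the stronger statement that each homogeneous component of $\csm(X_w^\circ)$ is the class of an \emph{irreducible} subvariety. Y.~Liu, Sheshmani, and Yau \cite{LSY} recently extended this to further cases, including the classical cominuscule varieties, by constructing suitable log resolutions.

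In this paper, we prove irreducibility for every Schubert cell in every $G/P$ (Theorem~\ref{thm:irreducible}). The subvarieties that we construct are rational and nested, and no resolution is needed. In type $A$, we fix the diagonal of an upper triangular matrix, let the matrix range over a general affine space of dimension $k$, and take its flag of eigenvectors in the order given by $w$. These flags sweep out the $k$-dimensional component.

We then show that the $c(u;w)$ are coefficients of Lorentzian polynomials (Theorem~\ref{thm:lorentz}). In a Grassmannian, for example, this gives
\[c(\lambda;\mu)^2\geq c(\lambda+\epsilon;\mu)\,c(\lambda-\epsilon;\mu)\qquad\text{for }\epsilon=e_i\text{ or }e_i-e_j.\]
In every $G/P$, the degrees of the components of $\csm(X_w^\circ)$ form a log-concave sequence. A related conjecture in \cite{AMSS2} predicts log-concavity in type $A$ for the unweighted sums of Schubert coefficients of Schubert varieties. We show that this fails for partial flag varieties.

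The varieties that we use are slices of the graphs appearing in the construction of the Springer action \cite{CG}, and they are closely related to stable envelopes \cite{MO}. The formula for their classes (Theorem~\ref{thm:graph}) is a form of the characteristic cycle formula of \cite{AMSS}, combined with Ginzburg's description of such cycles as limits of graphs \cite{Ginzburg}. We give a short direct proof. Our use of volume polynomials to obtain log-concavity follows \cite{BH,HMMS}. We do not obtain the combinatorial rule for $c(u;w)$ sought in \cite{Liu}, nor do we settle the question raised there of whether $T_v\schub_w$ is monomial positive.

Background on CSM classes and Lorentzian polynomials is collected in \S2. In \S3, we study eigenflags and prove the irreducibility theorem. In \S4, we prove the log-concavity theorem and apply it to Grassmannians and to twisted Schubert polynomials. Some open questions are discussed in \S5.

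\section{Background}

In this section, we fix notation and state the results that we will quote. All varieties are complex.

\subsection{Flag varieties}

Let $G$ be a connected reductive group with opposite Borel subgroups $B$ and $B^-$, maximal torus $H=B\cap B^-$, and Weyl group $W$. Let $U$ be the unipotent radical of $B$, let $\fn$ be its Lie algebra, and put $N=\dim\fn$. For a point $F$ of $X=G/B$, we write $\fb_F$ for the Lie algebra of its stabilizer.

The \emph{Schubert cell} $X_w^\circ=BwB/B$ is a $U$-orbit of dimension $\ell(w)$, with closure $X_w$. The \emph{opposite Schubert variety} $X^u$ is the closure of $B^-uB/B$. Its cohomology classes $\sigma_u=[X^u]$ form the basis dual to the $[X_u]$. The intersection $X^u\cap X_w^\circ$ is nonempty exactly when $u\leq w$. In that case it is irreducible of dimension $\ell(w)-\ell(u)$ and meets $B^-uB/B$. (See \cite{Brion}.)

For a parabolic subgroup $P\supset B$, let $W^P$ be the set of minimal length coset representatives. For $w\in W^P$, the projection $X\to G/P$ maps $X_w^\circ$ isomorphically onto a Schubert cell $Y_w^\circ$, with closure $Y_w$.

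We will use Kleiman's theorem \cite{Kleiman} in the following form. Let $f\colon\Gamma\to M$ be a morphism from a variety to a homogeneous space, and let $Z\subset M$ be a subvariety. For a general translate $gZ$, the scheme $f^{-1}(gZ)$ is empty or generically reduced of the expected dimension. Moreover, none of its components lies in a given proper closed subset of $\Gamma$.

\subsection{CSM classes}

MacPherson \cite{MacPherson} assigns a homology class to every constructible function on a projective variety. The assignment is additive, commutes with pushforward, and sends the constant function $1$ on a smooth variety to its total Chern class. We write
\[c(w)=\csm(X_w^\circ)=\sum_k c_k(w)=\sum_u c(u;w)[X_u],\]
where $c_k(w)\in H_{2k}(X)$. By functoriality, $\csm(Y_w^\circ)=\sum_{u\in W^P}c(u;w)[Y_u]$ for $w\in W^P$.

Let $s$ be a simple reflection, let $p\colon X\to G/P_s$ be the associated $\PP^1$-bundle, and let $\alpha$ be the first Chern class of its relative tangent bundle $T_p$. The classes $c(w)$ are determined by $c(id)=[\mathrm{pt}]$ and the recursion of \cite{AM16}:
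\begin{equation}\label{eq:rec}
c(w)+c(ws)=(1+\alpha)\,p^*p_*c(w)\qquad\text{if }ws>w.
\end{equation}

Suppose $G=GL_n$. Let $F_i$ be the tautological bundles and put $x_i=c_1((F_i/F_{i-1})^*)$. Then $\sigma_u$ is the Schubert polynomial $\schub_u$. For $s=s_i$, we have $\alpha=x_i-x_{i+1}$, and $p^*p_*$ is the divided difference operator $\del_i$. Since $\del_i((1+\alpha)f)-f=T_if$, equation \eqref{eq:rec} gives
\begin{equation}\label{eq:T}
\int f\cap c(w)=(T_wf)(0).
\end{equation}
In particular, $c(u;w)$ is the constant term of $T_w\schub_u$.

The \emph{double twisted Schubert polynomials} of \cite{Liu} are
\[\tschub_w(x,y)=T_{w^{-1}w_0}\prod_{i+j\leq n}(x_i-y_j),\]
and $\tschub_w=\tschub_w(x,0)$. Equation \eqref{eq:rec} also reads $c(ws_i)=(\del_i-s_i)c(w)$. Hence in $H^*(X)$,
\[\tschub_{w_0w}=\sum_u(-1)^{\ell(w)-\ell(u)}c(u;w)\,\schub_{w_0u}.\]

\subsection{Lorentzian polynomials}

For $a\in\mathbb N^m$, write $|a|=\sum a_i$ and $z^{[a]}=\prod z_i^{a_i}/a_i!$. A set $S\subset\mathbb N^m$ is \emph{M-convex} if, whenever $a,b\in S$ and $a_i>b_i$, there is a $j$ with $a_j<b_j$ and $a-e_i+e_j\in S$.

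A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its iterated partial derivatives of degree two has at most one positive eigenvalue. Partial derivatives of Lorentzian polynomials are Lorentzian.

\begin{thm}[\cite{BH}]\label{thm:BH}\leavevmode
\begin{enumerate}
\item[(a)] If $\xi_1,\dots,\xi_m$ are nef divisor classes on an irreducible projective variety $\Gamma$, then $\sum_{|a|=\dim\Gamma}\big(\int_\Gamma\xi^a\big)z^{[a]}$ is Lorentzian.
\item[(b)] If $\sum_a I_az^{[a]}$ is Lorentzian, then $I_a^2\geq I_{a+e_i-e_j}I_{a-e_i+e_j}$ for all $a$, $i$, and $j$.
\end{enumerate}
\end{thm}

\section{Eigenflags}

In this section, we realize all components of $c(w)$ at once by a single irreducible variety, the closure of a graph. Slicing this variety in one factor will give the components, and slicing it in the other will give their coefficients.

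\subsection{Definitions}

Fix a regular element $\tau$ of the Lie algebra of $H$, and put
\[\Aff=\tau+\fn\ \subset\ \PP=\PP(\CC\tau\oplus\fn)\cong\PP^N.\]
The group $B$ acts linearly on $\PP$ and preserves $\Aff$. The map $g\mapsto\Ad(g)\tau$ is an isomorphism $U\to\Aff$. For $w\in W$, define the \emph{eigenflag map}
\[\phi_w\colon\Aff\to X_w^\circ,\qquad \phi_w(\Ad(g)\tau)=gwB\quad(g\in U).\]
It is surjective and $B$-equivariant. Let $\Gamma_w\subset\PP\times X$ be the closure of its graph, an irreducible $B$-stable variety of dimension $N$.

Since $\tau$ is regular, the points $F$ with $\tau\in\fb_F$ are the points $wB$. Thus for any $x\in\Aff$, the points $F$ with $x\in\fb_F$ are the points $\phi_w(x)$, one in each Schubert cell.

\begin{ex}\label{ex:3}
For $G=GL_n$, the flag $\phi_w(x)$ is built from the eigenvectors of $x$ with eigenvalues $\tau_{w(1)},\tau_{w(2)},\dots$, in that order. If
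\[x=\begin{pmatrix}0&a&c\\0&1&b\\0&0&2\end{pmatrix}\]
and $w=321$, then the line in $\phi_w(x)$ is spanned by $(ab+c,\,2b,\,2)$.
\end{ex}

\begin{lemma}\label{lem:fibers}\leavevmode
\begin{enumerate}
\item[(a)] For $F\in X_w^\circ$, the fiber $\phi_w^{-1}(F)$ is an affine subspace of $\Aff$ of codimension $\ell(w)$, parallel to $\fn\cap\fb_F$.
\item[(b)] The set $\{([x],F)\in\PP(\fn)\times X\mid x\in\fb_F\}$ has dimension at most $N-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F\in X_w^\circ$, the space $\fn\cap\fb_F$ is the Lie algebra of the stabilizer of $F$ in $U$, so it has dimension $N-\ell(w)$. By the discussion above, $\phi_w^{-1}(F)=\Aff\cap\fb_F$, which proves (a). The part of the set in (b) lying over $X_w^\circ$ has dimension at most $\ell(w)+(N-\ell(w)-1)=N-1$, and there are finitely many cells.
\end{proof}

\subsection{The class of the graph}

Let $h$ be the hyperplane class of $\PP$.

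\begin{thm}\label{thm:graph}
For every $w\in W$,
\[[\Gamma_w]=\sum_k\,(h^k\cap[\PP])\times c_k(w).\]
\end{thm}
\begin{proof}
The claim holds for $w=id$, since $\Gamma_{id}=\PP\times\{B\}$. Suppose $ws>w$, and write $p$ also for the projection $\PP\times X\to\PP\times G/P_s$. We will show that
\begin{equation}\label{eq:link}
[\Gamma_w]+[\Gamma_{ws}]=(h+\alpha)\,p^*p_*[\Gamma_w].
\end{equation}
This is the homogenization of \eqref{eq:rec}, so the theorem follows by induction on length.

We have $p\circ\phi_w=p\circ\phi_{ws}$. Hence $p$ maps both $\Gamma_w$ and $\Gamma_{ws}$ birationally onto the closure $\Gamma'$ of the graph of this map. The preimage $S=p^{-1}(\Gamma')$ is an irreducible variety of dimension $N+1$, and $[S]=p^*p_*[\Gamma_w]$.

Let $\mathfrak p_F\supset\fb_F$ be the Lie algebra of the stabilizer of $p(F)$, so that the fiber of $T_p$ at $F$ is $\mathfrak p_F/\fb_F$. The closed condition $x\in\mathfrak p_F$ holds on a dense subset of $S$, hence at every point $([x],F)$ of $S$. Reducing $x$ modulo $\fb_F$ therefore defines a section of $\mathcal O(1)\boxtimes T_p$ on $S$. It vanishes exactly where $x\in\fb_F$.

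Over $\Aff$, the variety $S$ is a $\PP^1$-bundle, and the section restricts on each fiber to the vector field of $x$. For $x=\tau$, the fiber is the $H$-stable curve joining $wB$ and $wsB$. The vector field has a simple zero at each of these two points, because no root vanishes on $\tau$. By $U$-equivariance, the same holds for every $x\in\Aff$. Thus $\Gamma_w$ and $\Gamma_{ws}$ occur with multiplicity one in the divisor of zeros, and no other component meets $\Aff\times X$.

Any further component would have dimension $N$ and lie over $\PP\setminus\Aff=\PP(\fn)$. This is impossible by Lemma~\ref{lem:fibers}(b), so \eqref{eq:link} holds.
\end{proof}

\subsection{Irreducible representatives}

\begin{thm}\label{thm:irreducible}
Let $P\supset B$ be any parabolic subgroup, and let $w\in W^P$. There are irreducible rational subvarieties
\[Z_0\subset Z_1\subset\dots\subset Z_{\ell(w)}=Y_w\]
of $G/P$, each meeting $Y_w^\circ$, such that $\dim Z_k=k$ and
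\[\csm(Y_w^\circ)=[Z_0]+[Z_1]+\dots+[Z_{\ell(w)}].\]
Explicitly, $Z_k$ is the closure of the image of $\phi_w(A_k)$ in $G/P$, where $A_0\subset A_1\subset\cdots$ is a general flag of affine subspaces of $\Aff$ with $\dim A_k=k$.
\end{thm}
\begin{proof}
Let $A\subset\Aff$ be a general affine subspace of dimension $k\leq\ell(w)$, with closure $\overline A\subset\PP$. Apply Kleiman's theorem to $\Gamma_w\to\PP$. The intersection $\Gamma_w\cap(\overline A\times X)$ is generically reduced of dimension $k$ and has no component over $\PP\setminus\Aff$. It is therefore the closure of the graph of $\phi_w|_A$. Its class is $h^{N-k}\cap[\Gamma_w]$, which pushes forward to $c_k(w)$ by Theorem~\ref{thm:graph}.

We next check that $\phi_w|_A$ is birational onto its image. Consider pairs $(x,A)$ with $x\in A$. The condition that the direction space of $A$ meet $\fn\cap\fb_{\phi_w(x)}$ trivially is open. It is nonempty because $k\leq\ell(w)$. So for general $A$, it holds for all $x$ in a dense open subset of $A$. For such $x$, Lemma~\ref{lem:fibers}(a) gives
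\[A\cap\phi_w^{-1}(\phi_w(x))=\{x\}.\]
Thus $\phi_w|_A$ is generically injective, hence birational onto its image.

It follows that $c_k(w)$ is the class of the closure of $\phi_w(A)$, which is irreducible and rational. Finally, the projection $X\to G/P$ is an isomorphism on $X_w^\circ$ and sends $c(w)$ to $\csm(Y_w^\circ)$.
\end{proof}

\subsection{Coefficients as degrees}

By the \emph{degree} of a locally closed subset of $\PP$, we mean the degree of its closure. The empty set has degree $0$. The following lemma lets us use opposite Schubert varieties in place of general translates.

\begin{lemma}\label{lem:degree}
Let $L$ be a connected reductive group whose Borel subgroup $B_L$ acts linearly on $\PP$. Let $Z\subset\PP$ be an irreducible, locally closed, $B_L$-stable subset of dimension $d$. Let $f\colon Z\to L/B_L$ be a $B_L$-equivariant morphism, and let $\Gamma$ be the closure of its graph. If $X_L^y\subset L/B_L$ is an opposite Schubert variety with class $\sigma^L_y$ and $\ell(y)\leq d$, then
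\[\int_\Gamma h^{d-\ell(y)}\sigma_y^L=\deg f^{-1}(X_L^y).\]
\end{lemma}
\begin{proof}
For general $g\in L$, the intersection $\Gamma\cap(\PP\times gX_L^y)$ is empty or generically reduced of dimension $d-\ell(y)$, and each of its components meets the graph of $f$. Hence the integral equals $\deg f^{-1}(gX_L^y)$. A general $g$ has the form $bb^-$ with $b\in B_L$ and $b^-$ in the opposite Borel subgroup. Then
\[f^{-1}(gX_L^y)=f^{-1}(bX_L^y)=b\,f^{-1}(X_L^y),\]
and the linear map $b$ preserves degrees.
\end{proof}

\begin{cor}\label{cor:degree}
The affine variety $Z_{u,w}=\phi_w^{-1}(X^u)$ is empty unless $u\leq w$, in which case it is irreducible of dimension $N-\ell(u)$. In all cases,
\[c(u;w)=\deg Z_{u,w}.\]
In particular, $c(u;w)>0$ if and only if $u\leq w$.
\end{cor}
\begin{proof}
The map $\phi_w$ is a homogeneous fibration over $X_w^\circ$ whose fibers are affine spaces of dimension $N-\ell(w)$. So the first claim follows from the corresponding facts about $X^u\cap X_w^\circ$. By Theorem~\ref{thm:graph}, we have $c(u;w)=\int_{\Gamma_w}h^{N-\ell(u)}\sigma_u$. Now apply Lemma~\ref{lem:degree} with $L=G$.
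\end{proof}

\begin{ex}
In Example~\ref{ex:3}, the variety $X^{s_1}$ is defined by the vanishing of the first coordinate of the line. Thus $Z_{s_1,321}$ is the quadric $ab+c=0$, and $c(s_1;321)=2$. This agrees with the constant term of $T_1T_2T_1(x_1)$.
\end{ex}

\section{Log-concavity}

In this section, we compare the degrees of the varieties $Z_{u,w}$ as $u$ varies. The key point is that a whole parabolic coset of them can be cut out of a single irreducible variety.

\subsection{Parabolic cosets}

Let $J$ be a set of simple reflections. Let $W_J$ be the subgroup they generate and $L$ the corresponding Levi subgroup, with Borel subgroup $B_L=L\cap B$. Suppose that $u\leq w$ and that $u$ has minimal length in $W_Ju$. Define a linear functional on $H^*(L/B_L)$ by
\[\Lambda(\sigma_y^L)=c(yu;w)\qquad(y\in W_J).\]
When $J$ contains every simple reflection and $u=id$, this is $\Lambda(f)=\int f\cap c(w)$.

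\begin{thm}\label{thm:lorentz}
Let $\xi_1,\dots,\xi_m$ be nef divisor classes and $\mathcal E_1,\dots,\mathcal E_r$ globally generated vector bundles on $L/B_L$. Put $d=N-\ell(u)$. Then the polynomial
\[\sum_{|a|+|b|\leq d}\Lambda\Big(\prod_i\xi_i^{a_i}\prod_jc_{b_j}(\mathcal E_j)\Big)\;t^{[d-|a|-|b|]}\,z^{[a]}\,q^{[b]}\]
in the variables $t,z_1,\dots,z_m,q_1,\dots,q_r$ is Lorentzian.
\end{thm}
\begin{proof}
Let $P^-$ be the parabolic subgroup generated by $L$ and $B^-$, and consider the orbit
\[O=P^-uB/B=\bigsqcup_{y\in W_J}B^-yuB/B.\]
It is a dense open subset of $X^u$.

The stabilizer $P^-\cap uBu^{-1}$ of $uB$ is generated by $H$ and root subgroups. Its image under the projection $P^-\to L$ is therefore $L\cap uBu^{-1}$, which equals $B_L$ because $u$ is minimal in its coset. We obtain a $P^-$-equivariant morphism $\psi\colon O\to L/B_L$ with $\psi(uB)=B_L$. It sends $B^-yuB/B$ onto the opposite cell indexed by $y$. Since $y'u\geq yu$ if and only if $y'\geq y$, it follows that
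\[\psi^{-1}(X_L^y)=O\cap X^{yu}.\]

Let $Z=\phi_w^{-1}(O)$. This is a nonempty open subset of $Z_{u,w}$, so it is irreducible of dimension $d$. It is $B_L$-stable, and $f=\psi\circ\phi_w$ is a $B_L$-equivariant morphism $Z\to L/B_L$. We have
\[f^{-1}(X_L^y)=\phi_w^{-1}(O\cap X^{yu}).\]
If $yu\leq w$, this is a dense open subset of $Z_{yu,w}$, because $X_w^\circ$ meets $B^-yuB/B$. Otherwise both sets are empty. Let $\Gamma$ be the closure of the graph of $f$. By Lemma~\ref{lem:degree} and Corollary~\ref{cor:degree},
\begin{equation}\label{eq:Lambda}
\Lambda(\gamma)=\int_\Gamma h^{d-k}\gamma\qquad\text{for all }\gamma\in H^{2k}(L/B_L),\ k\leq d.
\end{equation}

It remains to express Chern classes through nef divisors. Write $\mathcal E_j$ as a quotient of a trivial bundle, with kernel $K_j$ of rank $\kappa_j\geq1$. The bundle $\PP(K_j)$ of lines in $K_j$ lies in a trivial projective bundle, so $\eta_j=c_1(\mathcal O(1))$ is nef on it. The pushforward of $\eta_j^{\kappa_j-1+b}$ is the degree $b$ part of $c(K_j)^{-1}$, which is $c_b(\mathcal E_j)$.

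Let $\widetilde\Gamma$ be the fiber product of the pullbacks of the $\PP(K_j)$ to $\Gamma$. It is an irreducible projective variety. Apply Theorem~\ref{thm:BH}(a) to the classes $h$, $\xi_i$, $\eta_j$ on $\widetilde\Gamma$, with variables $t$, $z_i$, $q_j$. Then differentiate $\kappa_j-1$ times with respect to each $q_j$. By \eqref{eq:Lambda}, the result is the stated polynomial.
\end{proof}

Because of the variable $t$, Theorem~\ref{thm:BH}(b) now compares coefficients from \emph{different} homogeneous components of $c(w)$.

\begin{cor}\label{cor:degrees}
Let $w\in W^P$, and let $\xi$ be a nef divisor class on $G/P$. Then the sequence
\[d_k=\sum_{\substack{u\in W^P\\ \ell(u)=k}}c(u;w)\int_{Y_u}\xi^k\]
is log-concave and has no internal zeros.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:lorentz} with $L=G$ and $u=id$ to the pullback of $\xi$. The absence of internal zeros is the M-convexity of the support.
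\end{proof}

\subsection{Grassmannians}

Schubert cells in $\mathrm{Gr}(k,n)$ are indexed by partitions $\lambda$ in a $k\times(n-k)$ rectangle. The corresponding permutation $u_\lambda$ is increasing on its first $k$ and on its last $n-k$ positions, and its first $k$ values are the numbers $\lambda_i+k+1-i$. We write $c(\lambda;\mu)=c(u_\lambda;u_\mu)$. These are the coefficients studied in \cite{AM09,Huh}.

\begin{thm}\label{thm:grass}
Let $n-k\geq m_1\geq l_1\geq m_2\geq l_2\geq\dots\geq m_k\geq l_k\geq0$, with $l\subset\mu$. Then
\[\sum_{l_i\leq\lambda_i\leq m_i}c(\lambda;\mu)\;t^{[N-|\lambda|]}z^{[\lambda-l]}\]
is Lorentzian. Consequently, for $\epsilon=e_i$ or $\epsilon=e_i-e_j$,
\[c(\lambda;\mu)^2\geq c(\lambda+\epsilon;\mu)\,c(\lambda-\epsilon;\mu)\]
whenever $\lambda+\epsilon$ and $\lambda-\epsilon$ are partitions in the rectangle.
\end{thm}
\begin{proof}
Put $p_i=l_i+k+1-i$. The intervals $[p_i,\,p_i+m_i-l_i]$ are disjoint. Let $J$ consist of the simple transpositions inside these intervals.

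In $u=u_l$, the smallest value of each interval occurs among the first $k$ positions, and the remaining values occur afterwards in increasing order. Hence $u$ is minimal in $W_Ju$.

The variety $L/B_L$ is a product of complete flag varieties, one for each interval. Let $\xi_i$ be the first Chern class of the dual tautological line bundle on the $i$th factor. For $0\leq a_i\leq m_i-l_i$, the product $\prod_i\xi_i^{a_i}$ is the Schubert class of
\[y=\prod_i s_{p_i+a_i-1}\cdots s_{p_i+1}s_{p_i},\]
and $yu=u_{l+a}$. Higher powers of $\xi_i$ vanish. The first claim is therefore a case of Theorem~\ref{thm:lorentz}.

For the second claim, take $l$ and $m$ to be the coordinatewise minimum and maximum of $\lambda+\epsilon$ and $\lambda-\epsilon$. These interlace because both $\lambda\pm\epsilon$ are partitions. If $l\not\subset\mu$, then all three coefficients vanish. Otherwise apply Theorem~\ref{thm:BH}(b), to the variables $z_i,t$ when $\epsilon=e_i$ and to $z_i,z_j$ when $\epsilon=e_i-e_j$.
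\end{proof}

\begin{ex}
For the open cell $\mu=(3,3)$ of $\mathrm{Gr}(2,5)$, the coefficients $c(\lambda;\mu)$ are as follows.
\[
\begin{array}{c|cccc}
 &\lambda_1=0&1&2&3\\ \hline
\lambda_2=0&1&6&12&8\\
1&&9&15&7\\
2&&&8&4\\
3&&&&1
\end{array}
\]
By Theorem~\ref{thm:grass}, every row, column, and antidiagonal is log-concave.
\end{ex}

\subsection{Twisted Schubert polynomials}

For $w\in S_n$, define integers $C_w(b)$ by
\[\tschub_w(0,-y)=\sum_{b}C_w(b)\prod_{i=1}^{n-1}y_{n-i}^{\,i-b_i}.\]
Liu's formula for $\tschub_w(x,y)$ \cite[\S4]{Liu} shows that $C_w(b)$ counts sequences of permutations $u_1,\dots,u_n=w^{-1}w_0$ of the following kind. Each $u_{i+1}$ is obtained from $u_i$ by right multiplication by $b_i$ transpositions $s_{pq}$ with $p\leq i<q$, where the $p$ are distinct and the length increases at every step.

\begin{cor}\label{cor:chains}
For every $w\in S_n$, the polynomial
\[\sum_bC_w(b)\,t^{[N-|b|]}q^{[b]}\]
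is Lorentzian. In particular, its support is M-convex, and $C_w(b)^2\geq C_w(b+\epsilon)\,C_w(b-\epsilon)$ for $\epsilon=e_i$ or $e_i-e_j$.
\end{cor}
\begin{proof}
We have
\[\prod_{i+j\leq n}(x_i+y_j)=\prod_{i=1}^{n-1}\sum_{b_i=0}^{i}c_{b_i}(F_i^*)\,y_{n-i}^{\,i-b_i}.\]
So \eqref{eq:T} gives $C_w(b)=\int\prod_ic_{b_i}(F_i^*)\cap c(w^{-1}w_0)$. The bundles $F_i^*$ are globally generated, and Theorem~\ref{thm:lorentz} applies with $L=G$.
\end{proof}

\begin{remark}
The analogous statement in the $x$-variables is false. For $n=3$, we have $\tschub_{s_1}=x_1(x_3^2+x_2+2x_3+1)$. Its homogenization contains $x_1x_3^2$ and $x_1x_2t$ but not $x_1x_2x_3$, so its support is not M-convex.
\end{remark}

\subsection{Unweighted sums}

It is natural to ask whether the weights $\int_{Y_u}\xi^k$ in Corollary~\ref{cor:degrees} can be dropped. The sums considered in \cite{AMSS2} are of this unweighted kind, taken for closed Schubert varieties. The following example shows that in type $A$ they can fail to be log-concave, both for a cell and for its closure.

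\begin{ex}\label{ex:counter}
Let $G/P$ be the variety of flags $F_1\subset F_3\subset\CC^5$, and let $w=43512$. Then $Y_w$ is defined by $F_1\subset\CC^4$. It is a $\mathrm{Gr}(2,4)$-bundle over $\PP^3$, so
\[\csm(Y_w)=(1+x_1)^4\,c\big((F_3/F_1)^*\otimes\CC^5/F_3\big)\cap[Y_w].\]
Write $[u]$ for $[Y_u]$. Put $\omega=x_1+x_2+x_3$ and
\[A=[24513],\qquad B=[32514],\qquad C=[41523],\qquad D=[42315].\]
On $Y_w$, the Pieri rule gives
\begin{gather*}
x_1=[34512],\qquad \omega=[42513],\\
x_1^2=A,\qquad x_1\omega=A+B,\qquad c_2(\CC^5/F_3)=C,\qquad c_2(F_3^*)=B+D.
\end{gather*}
Here $\omega^2=c_2(\CC^5/F_3)+c_2(F_3^*)$. Expanding through codimension two, we find
\[\csm(Y_w)=[w]+\big(2[34512]+4[42513]\big)+\big(10A+16B+7C+7D\big)+\cdots.\]
The sums of coefficients begin $1,6,40$, and $6^2<1\cdot40$.

For the cell, the recursion \eqref{eq:rec} gives
\[\csm(Y_w^\circ)=[w]+\big([34512]+3[42513]\big)+\big(4A+8B+4C+4D\big)+\cdots.\]
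These sums begin $1,4,20$, and $4^2<1\cdot20$.
\end{ex}

\section{Conclusion}

We have shown that the CSM class of a Schubert cell is represented, degree by degree, by irreducible varieties, and that its coefficients satisfy the resulting log-concavity inequalities. Corollary~\ref{cor:degree} interprets $c(u;w)$ as the number of points in a general linear section of $Z_{u,w}$. An explicit Gr\"obner degeneration of this variety would turn the interpretation into a combinatorial rule, but we have not found one.

Our method applies to one cell at a time. It would be interesting to know whether Corollary~\ref{cor:degrees} and Theorem~\ref{thm:grass} remain true for closed Schubert varieties, whose CSM classes come from the reducible unions $\bigcup_{v\leq w}\Gamma_v$. Example~\ref{ex:counter} also leaves open the unimodality conjecture of \cite{AMSS2}, as well as its log-concavity conjecture for Grassmannians and complete flag varieties.

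Finally, Corollary~\ref{cor:degree} accounts only for the constant term of $T_w\schub_u$. We do not know whether the other coefficients are nonnegative, nor whether the CSM classes of open Richardson varieties are Schubert positive, as Kumar \cite{Kumar} conjectures.

\end{document}
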